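\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{A Deterministic Quantized Johnson--Lindenstrauss Lemma:\\
The Folding of the Ball into the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantized versions of the Johnson--Lindenstrauss (JL) Lemma start from a random matrix. Making this matrix explicit runs into two long-standing problems: the construction of restricted isometries, and that of Euclidean sections of $\ell_1$. We show that both can be bypassed by giving up linearity before the quantizer. For every $1\leq p<\infty$ and every fixed distortion $\epsilon>0$, we build deterministically, in polynomial time, a mapping that preserves within a factor $e^{\pm\epsilon}$ all $\ell_p$-distances between $k$-sparse vectors of $\R^N$, with target dimension $k\,(N/k)^{o(1)}$. For $p=2$, the best explicit linear mappings need dimension $k^{3/2+o(1)}$. For $p\notin\{1,2\}$ and large $N$, every linear mapping needs dimension of order $k^p$. We deduce that the unit ball of $\ell_p^N$ can be folded, explicitly and almost isometrically, into a cube of side $O(N^{-1/p})$ in dimension $(1+\epsilon)N$. Two deterministic quantized JL Lemmata follow. The first is an $\ell_2/\ell_1$ quasi-isometric embedding of all $k$-sparse vectors in $\delta\Z^M$, with $M$ nearly linear in $k$. The second embeds the whole sphere $\Sph^{N-1}$ in the Hamming cube with $O(N)$ bits, which is the optimal order. Finally, sampling the folded ball gives a quantized JL Lemma, with additive distortion, in every $\ell_p$.
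\end{abstract}

\section{Introduction}
\label{sec:intro}

The Johnson--Lindenstrauss (JL) Lemma \cite{JL} reduces the dimension of a set of vectors while approximately preserving their distances. Since the reduced vectors are eventually stored with finitely many bits, it is natural to ask the same of a mapping with discrete values.

Jacques \cite{Jac15} studied this question for the uniform quantizer $\cl Q_\delta(\lambda)=\delta\lfloor\lambda/\delta\rfloor$. Take a suitably scaled Gaussian matrix $\Phi\in\R^{M\times N}$ and a uniform random dither $\xi$. He showed that $\psi(u)=\cl Q_\delta(\Phi u+\xi)$ satisfies
\begin{equation}
\label{eq:qjl}
(1-\epsilon)\|u-v\|_2-\epsilon\delta\ \leq\ \tfrac1M\|\psi(u)-\psi(v)\|_1\ \leq\ (1+\epsilon)\|u-v\|_2+\epsilon\delta
\end{equation}
on a given set of $S$ points, with $M=O(\epsilon^{-2}\log S)$. Extensions to infinite sets, such as bounded subsets of the set $\Sigma_k$ of $k$-sparse vectors, are given in \cite{Jac17,JC}.

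The one-bit counterpart is $\psi(u)=\sign(\Phi u)$. With $d_H$ the normalized Hamming distance and $d_S(u,v)=\frac1\pi\arccos\scp uv$, it satisfies
\begin{equation}
\label{eq:bin}
\big|\,d_H(\psi(u),\psi(v))-d_S(u,v)\,\big|\ \leq\ \epsilon .
\end{equation}
For fixed $\epsilon$, this holds on the whole sphere with $M=O(N)$, and on its $k$-sparse vectors with $M=O(k\log(eN/k))$ \cite{JLBB,PV}. Faster variants use structured matrices \cite{JC,DMS,KN}.

All these mappings are random. For a finite set that is not known in advance, this cannot be avoided. The sphere and $\Sigma_k$, however, are fixed sets, and one would like a mapping that is guaranteed to work on them. The obvious route is to replace $\Phi$ by an explicit matrix. It leads to two well-known open problems.

The first is to construct matrices with the restricted isometry property (RIP), that is, almost isometric on $\Sigma_k$, with $M$ nearly linear in $k$ \cite{Tao}. Incoherent matrices need about $k^2$ rows \cite{DeVore}. This was slightly improved in \cite{BDFKK}, and recently brought to $k^{3/2+o(1)}$ \cite{KM}.

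The second is to construct an embedding of $\ell_2^N$ in $\ell_1^{O(N)}$ with bounded distortion. The published constructions have either a dimension $N2^{(\log\log N)^{O(1)}}$ \cite{Indyk}, or a distortion $(\log N)^{O(\log\log\log N)}$ \cite{GLR}, or they use $N^{\Omega(1)}$ random bits \cite{GLW}.

Our aim is to show that quantized embeddings can be derandomized without solving either problem. Nothing in \eqref{eq:qjl} or \eqref{eq:bin} requires the stage preceding the quantizer to be linear, and we make use of this freedom.

We call a mapping \emph{explicit} if, for fixed $\epsilon$ and $p$, a deterministic algorithm builds and evaluates it in time polynomial in $N$. Arithmetic operations, comparisons, integer parts, logarithms and exponentials of real numbers have unit cost. Our bounds involve the slowly growing function
\[
\Lambda_c(t):=\exp\big(c\,(\log\log 16t)^3\big),\qquad t\geq1,
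\]
which is $t^{o(1)}$ as $t\to\infty$. We write $\Lambda=\Lambda_c$ for a large enough absolute constant $c$. Our two quantized embeddings are the following.

\begin{proposition}
\label{prop:qjl}
Fix $0<\epsilon<1$ and $\alpha>0$. For all $1\leq k\leq N$ and $\delta>0$, there is an explicit mapping $\psi:\Sigma_k\to\delta\Z^M$, with $M\leq C_{\epsilon,\alpha}\,(k\Lambda(N/k))^{1+\alpha}$, that satisfies \eqref{eq:qjl} for all $u,v\in\Sigma_k$.
\end{proposition}

\begin{proposition}
\label{prop:bin}
Fix $0<\epsilon<1$. There is an explicit mapping $\psi:\Sph^{N-1}\to\{\pm1\}^M$, with $M\leq C\epsilon^{-8}N$, that satisfies \eqref{eq:bin} for all $u,v\in\Sph^{N-1}$. On $\Sigma_k\cap\Sph^{N-1}$, the same holds with $M\leq e^{C/\epsilon^2}k\Lambda(N/k)$.
\end{proposition}

They rest on two geometric results, which involve no quantization and hold in every $\ell_p$.

\begin{definition}
A mapping $F:\cl X\subset\R^N\to\R^M$ is an \emph{$\eta$-embedding} for $\ell_p$ if
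\[
e^{-\eta}\|x-y\|_p\ \leq\ \|F(x)-F(y)\|_p\ \leq\ e^{\eta}\|x-y\|_p,\qquad x,y\in\cl X .
\]
\end{definition}

The first is a non-linear restricted isometry of nearly optimal size. It is the central result of this paper.

\begin{proposition}
\label{prop:rip}
Fix $1\leq p<\infty$ and $0<\epsilon\leq1$. For all $1\leq k\leq N$, there is an explicit $\epsilon$-embedding $F:\Sigma_k\to\R^M$ for $\ell_p$ with
\[
M\ \leq\ e^{C_p/\epsilon}\;k\,\Lambda(N/k).
\]
Moreover, $F(\lambda x)=\lambda F(x)$ for all $\lambda\in\R$, and $\|F(x)\|_\infty\leq\|x\|_\infty$.
\end{proposition}

The second folds the unit ball $B_p^N$ into a cube whose side has the smallest possible order.

\begin{proposition}
\label{prop:fold}
Fix $1\leq p<\infty$ and $0<\epsilon\leq\frac12$. There is an explicit $\epsilon$-embedding $\cl F:B_p^N\to\R^{N'}$ for $\ell_p$, with $N'\leq(1+\epsilon)N$ and $\cl F(0)=0$, such that
\[
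\|\cl F(x)\|_\infty\ \leq\ e^{C_p/\epsilon}\,N^{-1/p}\qquad\text{for all }x\in B_p^N .
\]
\end{proposition}

Our contributions can thus be summarized in three points.
\medskip

\noindent\textbf{\small (C1)} We reduce the dimension of the set of all $k$-sparse vectors to nearly $k$, deterministically and in every $\ell_p$, with a purely multiplicative distortion.
\medskip

\noindent\textbf{\small (C2)} We turn this into an explicit, almost isometric change of coordinates after which no vector of the unit ball has a large entry.
\medskip

\noindent\textbf{\small (C3)} We derandomize the uniform and the binary quantized JL Lemmata. For fixed distortion, the size is nearly optimal for sparse vectors and of optimal order for the binary embedding of the sphere.
\medskip

Sec.~\ref{sec:discussion} compares these statements with earlier work and describes their limits. Sec.~\ref{sec:folding} proves Props.~\ref{prop:rip} and~\ref{prop:fold}. Sec.~\ref{sec:quantized} derives Props.~\ref{prop:qjl} and~\ref{prop:bin}. Sec.~\ref{sec:lp} applies the folding to finite subsets of $\ell_p$.

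\paragraph*{Conventions:} We write $[N]=\{1,\dots,N\}$ and $\lambda_+=\max(\lambda,0)$. Logarithms are natural, and $\log_+\lambda=\log\max(\lambda,1)$. The set $\Sigma_k$ consists of the vectors with at most $k$ non-zero entries, in a dimension given by the context. A pair $(a,b)$ of vectors denotes their concatenation, and $\sign0=-1$. The letters $C,c$ denote positive absolute constants, and subscripts indicate dependence on parameters. Their values may change from line to line. Two rules are used throughout. The parameters $\eta$ add when embeddings are composed. Applying $\eta$-embeddings to disjoint blocks of coordinates gives an $\eta$-embedding.

\section{Discussion}
\label{sec:discussion}

What does non-linearity bring, and at what price? The answer depends on the regime.

\paragraph*{(a) Sparse Euclidean regime} For small fixed $\epsilon$, a packing argument shows that any $\epsilon$-embedding of $\Sigma_k$ needs $M\geq ck\log(eN/k)$, and so does any binary embedding of its unit vectors. Prop.~\ref{prop:rip} is therefore optimal up to a factor that is quasi-polynomial in $\log(eN/k)$. It gives $M=k^{1+o(1)}$ whenever $N$ is polynomial in $k$, to be compared with the exponents $2$ and $3/2$ of \cite{DeVore,KM}. It gives $M=O(k)$ when $N/k$ is bounded.

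\paragraph*{(b) Sparse non-Euclidean regime} For $p=1$, the adjacency matrix of a lossless expander is already a restricted isometry \cite{BGIKS}. For $p\notin\{1,2\}$, Allen-Zhu, Gelashvili and Razenshteyn \cite{AGR} proved that a linear mapping with bounded distortion on $\Sigma_k$ needs order $k^p$ rows, once $N$ exceeds a suitable power of $k$. Here Prop.~\ref{prop:rip} achieves what no linear mapping can, whether random or not.

The closest non-linear result we know is due to Silwal, Woodruff and Zhang \cite{SWZ}. They embed a finite set $X$ of \emph{non-negative} $k$-sparse vectors, at random, in dimension $O(\epsilon^{-2}k\log(k|X|))$. This is at least quadratic in $k$ when $X$ is a net of the non-negative $k$-sparse unit vectors. Our mapping handles all signs and the whole set.

\paragraph*{(c) Dense regime} The $O(N)$ bits of Prop.~\ref{prop:bin} are optimal in order, again by packing. The additive distortion plays an essential role here. A bi-Lipschitz mapping of $B_2^N$ into $\ell_1^M$ has a differential almost everywhere, and this differential is a linear embedding with no larger distortion. Without the additive term, we would thus be back to the linear problem. The same objection does not apply to Prop.~\ref{prop:rip}: at a generic point of $\Sigma_k$, a differential sees only one coordinate subspace.

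Prop.~\ref{prop:fold} has no linear analogue. A linear $\epsilon$-embedding of $\ell_2^N$ in $\R^{2N}$ has a row whose norm is bounded below by a constant.
\medskip

Two limitations should be kept in mind. First, our mappings need access to the vector itself. They suit storage and distance computations, but they are not sensing matrices, and we do not solve the two linear problems of Sec.~\ref{sec:intro}. Second, our dependence on $\epsilon$ is worse than that of random matrices. It is polynomial for the sphere and exponential for sparse vectors.

Several ingredients are classical. A rotation whose angle is a small multiple of the logarithm of the radius is almost an isometry. This goes back to John \cite{John} and is used in dimension reduction in \cite{MMMR}. Serving most items with an expander and passing the others to a smaller structure is familiar from non-blocking networks \cite{ALM}, and a related recursion underlies Spielman's codes \cite{Spielman}. Repeated truncation produces the Kashin representations of Lyubarskii and Vershynin \cite{LV}, which rely on a random frame. Combining an expander with a small optimal inner code is the method of \cite{AEL,GLR}. What is new here is a way to resolve the collisions in an expander \emph{continuously}, with a distortion close to one at every scale.

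\section{Folding the ball into the cube}
\label{sec:folding}

In this section, $p\in[1,\infty)$ is fixed and $\|\cdot\|=\|\cdot\|_p$.

\subsection{Slow rotations and soft selection}

Our mappings send each coordinate $x_i$ in a direction that depends on $x$. This preserves distances if the directions vary slowly enough.

\begin{lemma}
\label{lem:rot}
Let $0\leq\eta\leq\frac12$. For $i\in[N]$ and $x\in\cl X\subset\R^N$, let $w_i(x)\in\R^d$ satisfy $\|w_i(x)\|=1$. Assume that, for all $x,y\in\cl X$,
\begin{equation}
\label{eq:slow}
\textstyle\sum_i\min(|x_i|,|y_i|)^p\,\|w_i(x)-w_i(y)\|^p\ \leq\ \eta^p\,\|x-y\|^p .
\end{equation}
Then $x\mapsto(x_iw_i(x))_{i\in[N]}$ is a $2\eta$-embedding.
\end{lemma}

\begin{proof}
If $|x_i|\geq|y_i|$, write
\[
x_iw_i(x)-y_iw_i(y)=(x_i-y_i)\,w_i(x)+y_i\,\big(w_i(x)-w_i(y)\big).
\]
Otherwise use the symmetric decomposition. The first terms form a vector of norm exactly $\|x-y\|$. By \eqref{eq:slow}, the second terms form a vector of norm at most $\eta\|x-y\|$. We conclude with $1+\eta\leq e^{2\eta}$ and $1-\eta\geq e^{-2\eta}$.
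\end{proof}

The directions will be obtained by normalization, for which we use
\begin{equation}
\label{eq:normalize}
\Big\|\frac{v}{\|v\|}-\frac{v'}{\|v'\|}\Big\|\ \leq\ \frac{2\,\|v-v'\|}{\|v\|}.
\end{equation}
They are built from a logarithmic ramp of width $W>0$. For a magnitude $a>0$ and a threshold $\tau\geq0$, set
\[
\theta(a,\tau):=\min\big\{1,\ W^{-1}\log_+(\tau/a)\big\},\qquad\theta(0,\tau):=1 .
\]
For $a>0$, the ramp equals $0$ if $a\geq\tau$, and $1$ if $a\leq e^{-W}\tau$. We have $\log_+(\tau/a)=\log\max(\tau,a)-\log a$, and $\log\lambda\leq\lambda-1$. Hence, for $a,a'>0$ and $\tau\geq\tau'\geq0$,
\begin{equation}
\label{eq:ramp}
|\theta(a,\tau)-\theta(a',\tau)|\leq\frac{|a-a'|}{W\min(a,a')},\qquad
|\theta(a,\tau)-\theta(a,\tau')|\leq\frac{\tau-\tau'}{W\max(a,\tau')} .
\end{equation}

Now let the threshold depend on the vector. Given an integer $R\geq1$ and a vector $z$, define
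\begin{equation}
\label{eq:select}
\tau(z):=R^{-1/p}\dist(z,\Sigma_R),\qquad\theta_j(z):=\theta\big(|z_j|,\tau(z)\big),
\end{equation}
where the distance is taken in $\ell_p$. Thus $R\,\tau(z)^p$ is the sum of the $|z_j|^p$ outside the $R$ largest entries. We think of $\theta_j(z)$ as the degree to which entry $j$ is rejected. The next lemma shows that few entries escape rejection, and that the selection varies slowly.

\begin{lemma}
\label{lem:select}
The weights \eqref{eq:select} have the following properties.
\begin{enumerate}
\item[(i)] If $z\in\Sigma_R$, then $\theta_j(z)=0$ on the support of $z$.
\item[(ii)] At most $R(1+e^{pW})$ indices satisfy $\theta_j(z)<1$.
\item[(iii)] For all $z,z'$,
$\ \sum_j\min(|z_j|,|z_j'|)^p\,|\theta_j(z)-\theta_j(z')|^p\leq(3/W)^p\,\|z-z'\|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in\Sigma_R$, then $\tau(z)=0$, which gives (i), and (ii) in this case. If $\tau(z)>0$, then $\theta_j(z)<1$ forces $|z_j|>e^{-W}\tau(z)$. Outside the $R$ largest entries, this happens at most $Re^{pW}$ times. This proves (ii).

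For (iii), assume by symmetry that $\tau:=\tau(z)\geq\tau':=\tau(z')$. Only the indices where $a_j=|z_j|$ and $a_j'=|z_j'|$ are both positive matter. For these, we pass through $\theta(a_j',\tau)$ and use \eqref{eq:ramp}:
\[
\min(a_j,a_j')\,|\theta_j(z)-\theta_j(z')|\ \leq\ \frac{|z_j-z_j'|}{W}+\frac{\tau-\tau'}{W}\cdot\frac{a_j'}{\max(a_j',\tau')}.
\]
The $p$-th powers of the last fraction sum to at most $2R$. Indeed, the $R$ largest entries of $z'$ contribute at most $1$ each. The others contribute at most $R$ in total by the definition of $\tau'$, and they vanish if $\tau'=0$.

The distance to a set is $1$-Lipschitz, so $\tau-\tau'\leq R^{-1/p}\|z-z'\|$. Minkowski's inequality bounds the $\ell_p$-norm of the left-hand side by $(1+2^{1/p})\|z-z'\|/W$.
\end{proof}

\subsection{Sparse vectors}

We hash the coordinates into buckets with an expander. Each bucket keeps only a few entries, selected by \eqref{eq:select}, and compresses them with a small linear code. A coordinate that is rejected by most of its buckets is moved to a leftover vector. This vector is much sparser than the input, and we treat it in the same way.

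The expander is that of Capalbo, Reingold, Vadhan and Wigderson. We only need it with a constant error.

\begin{theorem}[{\cite[Sec.~7]{CRVW}}]
\label{thm:crvw}
There is an absolute constant $c_0$ with the following property. For all $1\leq k\leq N$, one can construct in time polynomial in $N$ a bipartite multigraph with left vertex set $[N]$, some left degree $D$, and $m\leq k\Lambda_{c_0}(N/k)$ right vertices, in which every set $T$ of at most $k$ left vertices has at least $\frac34D|T|$ neighbors.
\end{theorem}

This is their explicit lossless conductor, whose seed has length $O(\log^3t)$ when the input is shortened by $t$ bits. For bounded $N/k$, a perfect matching suffices.

Expansion forces $m\geq\frac34Dk$. Split every right vertex into pieces of degree at most $\lceil ND/m\rceil\leq3N/k$. This at most doubles their number and does not decrease any neighborhood. We call the resulting right vertices \emph{buckets}.

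The inner code is the classical polynomial construction \cite{KS,DeVore}.

\begin{lemma}
\label{lem:inner}
Let $s\geq1$ and $n\geq2$ be integers, let $W\geq1$, and put $h=\lceil\log_2n\rceil$. There is an explicit matrix $B$ with $n$ columns and at most $C(s^phW)^2$ rows such that, for every $z\in\Sigma_s$,
\[
e^{-1/W}\|z\|\leq\|Bz\|\leq e^{1/W}\|z\|,\qquad\|Bz\|_\infty\leq\|z\|_\infty .
\]
\end{lemma}

\begin{proof}
Take the smallest prime $q\geq2s^phW$. Label the columns by distinct polynomials of degree at most $h$ over $\mathbb F_q$, and the rows by $\mathbb F_q^2$. A column equals $q^{-1/p}$ on the graph of its polynomial and $0$ elsewhere.

Two columns share at most $h$ rows. A column in the support of $z$ therefore shares at most $sh$ of its $q$ rows with the other columns of that support. The unshared rows give the lower bound below. On a shared row, $|\sum z_j|^p\leq s^{p-1}\sum|z_j|^p$, which gives the upper bound:
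\[
(1-sh/q)\,\|z\|^p\ \leq\ \|Bz\|^p\ \leq\ (1+s^ph/q)\,\|z\|^p .
\]
Both factors lie within $1/(2W)$ of $1$. Finally, $\|Bz\|_\infty\leq sq^{-1/p}\|z\|_\infty\leq\|z\|_\infty$.
\end{proof}

We can now describe one layer of the construction.

\begin{lemma}
\label{lem:layer}
Let $W\geq108$, $1\leq k\leq N$ and $k'=\lfloor ke^{-W}\rfloor$. There are mappings $Y:\Sigma_k\to\R^{M'}$ and $\rho:\Sigma_k\to\Sigma_{k'}\subset\R^N$, with
\[
M'\ \leq\ e^{C_pW}\,k\,\Lambda_{c_1}(N/k)
\]
for an absolute constant $c_1$, such that $x\mapsto(Y(x),\rho(x))$ is a $(109/W)$-embedding. This mapping commutes with scalar multiplication and does not increase the $\ell_\infty$-norm. It is built and evaluated in time polynomial in $N$ and $M'$.
\end{lemma}

\begin{proof}
Take the graph above and $R=\lceil4e^W\rceil$. Denote by $(i,l)$, for $l\in[D]$, the edges leaving $i$. For a bucket $b$, let $z^b(x)$ be the vector indexed by the edges entering $b$, with value $x_i$ on the edge $(i,l)$. Then
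\begin{equation}
\label{eq:buckets}
\textstyle\sum_b\|z^b(x)-z^b(y)\|^p=D\,\|x-y\|^p .
\end{equation}
Let $\theta_{i,l}(x)$ be the weight \eqref{eq:select} that the edge $(i,l)$ receives in its bucket. Let $\bar\theta_i(x)$ be the average of these weights over $l$. Define, in $\R^{D+1}$,
\[
v_i(x):=\Big(\frac{1-\theta_{i,1}(x)}{D^{1/p}},\ \dots,\ \frac{1-\theta_{i,D}(x)}{D^{1/p}},\ \big(2\bar\theta_i(x)-1\big)_+\Big),\qquad w_i(x):=\frac{v_i(x)}{\|v_i(x)\|}.
\]
By Jensen's inequality, $\|v_i\|\geq\max(1-\bar\theta_i,\,2\bar\theta_i-1)\geq\frac13$, so $w_i$ is well defined.

\emph{The directions vary slowly.} For $x,y\in\Sigma_k$, put
\[
\textstyle\Delta_i:=\big(\frac1D\sum_l|\theta_{i,l}(x)-\theta_{i,l}(y)|^p\big)^{1/p}.
\]
Since $|\bar\theta_i(x)-\bar\theta_i(y)|\leq\Delta_i$, we have $\|v_i(x)-v_i(y)\|\leq3\Delta_i$. By \eqref{eq:normalize}, $\|w_i(x)-w_i(y)\|\leq18\Delta_i$. Now group the edges by bucket. Lemma~\ref{lem:select}(iii) and \eqref{eq:buckets} give
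\[
\sum_i\min(|x_i|,|y_i|)^p\Delta_i^p\ \leq\ \frac1D\sum_b\Big(\frac3W\Big)^p\|z^b(x)-z^b(y)\|^p\ =\ \Big(\frac3W\Big)^p\|x-y\|^p .
\]
Thus \eqref{eq:slow} holds with $\eta=54/W\leq\frac12$, and $x\mapsto(x_iw_i(x))_i$ is a $(108/W)$-embedding. The first $D$ entries of $x_iw_i(x)$ are attached to the edges leaving $i$. We call the last one $\rho_i(x)$.

\emph{The leftover is sparse.} Call a bucket crowded if $z^b(x)\notin\Sigma_R$. At most $Dk$ edges leave the support of $x$, so at most $Dk/R$ buckets are crowded.

Let $T$ be the support of $\rho(x)$. It is contained in that of $x$, and $\bar\theta_i(x)>\frac12$ for each $i\in T$. By Lemma~\ref{lem:select}(i), more than half of the edges leaving such an $i$ enter crowded buckets. Counting the neighbors of $T$, we find
\[
\tfrac34D|T|\ \leq\ Dk/R+\tfrac12D|T| .
\]
Hence $|T|\leq4k/R\leq ke^{-W}$.

\emph{The buckets can be compressed.} By Lemma~\ref{lem:select}(ii), the entries attached to the edges of one bucket form a vector with at most $R(1+e^{pW})$ non-zero values. The difference of two such vectors is $s$-sparse, with $s=2\lfloor R(1+e^{pW})\rfloor\leq20e^{2pW}$.

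Apply to every bucket the matrix of Lemma~\ref{lem:inner}, with $n=\lceil3N/k\rceil$, and let $Y(x)$ be the concatenation of the results. This adds $1/W$ to the distortion parameter. The dimension is
\begin{equation}
\label{eq:dimlayer}
M'\ \leq\ C\,m\,(s^phW)^2\ \leq\ e^{C_pW}\,m\,\log^2(eN/k),
\end{equation}
which has the announced form.

The weights depend only on ratios of magnitudes, so the mapping commutes with scalar multiplication. The $\ell_\infty$ bound follows from $\|w_i\|_\infty\leq1$ and Lemma~\ref{lem:inner}.
\end{proof}

It remains to stack the layers. Their widths must grow for the distortions to be summable. The cost of a layer is exponential in its own width, whereas its sparsity is reduced exponentially in the sum of all previous widths.

\begin{proof}[Proof of Prop.~\ref{prop:rip}]
Set $W_j=W_0(j+1)^2$ with $W_0=180/\epsilon$. Let $k_0=k$ and $k_{j+1}=\lfloor k_je^{-W_j}\rfloor$. As long as $k_j\geq1$, let $(Y_j,\rho_j)$ be given by Lemma~\ref{lem:layer} for $k_j$ and $W_j$. Starting from $x^0=x$, put $x^{j+1}=\rho_j(x^j)$, and define
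\[
F(x):=\big(Y_0(x^0),\,Y_1(x^1),\,\dots\big).
\]
The last leftover lies in $\Sigma_0=\{0\}$, so nothing is discarded. Therefore $F$ is an embedding with parameter at most
\[
\sum_{j\geq0}\frac{109}{W_j}=\frac{109\,\pi^2}{6\,W_0}\ \leq\ \epsilon .
\]
Homogeneity and the $\ell_\infty$ bound are inherited from the layers.

We now count dimensions. For $t,t'\geq1$, we have $\log\log16tt'\leq\log\log16t+\log\log16t'$. Hence
\[
\Lambda_{c_1}(tt')\ \leq\ \Lambda_{4c_1}(t)\,\Lambda_{4c_1}(t')\ \leq\ C\sqrt t\,\Lambda(t'),\qquad\text{with }\Lambda:=\Lambda_{4c_1}.
\]
Apply this with $t'=N/k$ and $t=k/k_j\geq\exp(\sum_{l<j}W_l)\geq\exp(W_0j^3/3)$. We obtain
\[
M\ \leq\ C\,k\Lambda(N/k)\sum_{j\geq0}\exp\Big(W_0\big(C_p(j+1)^2-j^3/6\big)\Big).
\]
We have $C_p(j+1)^2-j^3/6\leq C_p'-j$ for all $j$, so the sum is at most $2e^{C_p'W_0}$. This is the required bound. There are $O(\log 2k)$ layers, so $F$ is explicit.
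\end{proof}

\subsection{The whole ball}

A vector of the unit ball has few large entries. We separate them from the others, compress them with Prop.~\ref{prop:rip}, and use the room gained to spread them over many coordinates. Consider the sets
\[
\cl X(n,L):=\big\{x\in\R^n:\ \|x\|\leq2,\ \ \|x\|_\infty\leq e^LN^{-1/p}\big\}.
\]
One fold lowers $L$ by a constant factor.

\begin{lemma}
\label{lem:fold}
There is a constant $K_p$ with the following property. If $N\leq n\leq2N$ and $K_p\leq L\leq\frac1p\log N$, there is an explicit $(K_p/L)$-embedding of $\cl X(n,L)$ in $\R^{n'}$, with $n\leq n'\leq n+K_pN/L$. It maps $0$ to $0$, and its values have $\ell_\infty$-norm at most $e^{0.9L}N^{-1/p}$.
\end{lemma}

\begin{proof}
Use the ramp of width $W=0.1L$ with the fixed threshold $\tau=e^{0.9L}N^{-1/p}$. Put $\theta_i=\theta(|x_i|,\tau)$. Let $w_i(x)\in\R^2$ be the normalization of $(\theta_i,1-\theta_i)$, a vector of norm at least $\frac12$. By \eqref{eq:normalize} and \eqref{eq:ramp},
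\[
\min(|x_i|,|y_i|)\,\|w_i(x)-w_i(y)\|\ \leq\ 8\,|x_i-y_i|/W .
\]
Write $x_iw_i(x)=(x_i^{\rm low},x_i^{\rm high})$. By Lemma~\ref{lem:rot}, $x\mapsto(x^{\rm low},x^{\rm high})$ is a $(160/L)$-embedding.

The entry $x_i^{\rm low}$ vanishes if $|x_i|\geq\tau$, so $\|x^{\rm low}\|_\infty\leq\tau$. The entry $x_i^{\rm high}$ vanishes if $|x_i|\leq e^{0.8L}N^{-1/p}$. Hence $x^{\rm high}\in\Sigma_k$ with
\[
k=\lfloor2^pNe^{-0.8pL}\rfloor .
\]
Our assumptions on $L$ give $1\leq k\leq n$ and $n/k\leq2e^{0.8pL}$. In particular, $\Lambda(n/k)\leq Ce^{0.1pL}$.

Let $F$ be the mapping of Prop.~\ref{prop:rip} on $\Sigma_k\subset\R^n$. We take its parameter equal to $10C_p/L$, where $C_p$ is the constant of that proposition. This is at most $1$ if $K_p$ is large. The dimension of $F$ is at most
\[
e^{0.1L}\,k\,\Lambda(n/k)\ \leq\ C\,2^pNe^{-0.6pL}.
\]
Replace $x^{\rm high}$ by $r=\lceil e^{0.1pL}\rceil$ copies of $r^{-1/p}F(x^{\rm high})$. This replication is an isometry. The new entries are bounded by $r^{-1/p}\|x\|_\infty\leq\tau$. Their number is at most $C2^pNe^{-0.5pL}\leq K_pN/L$. The total distortion parameter is $(160+10C_p)/L\leq K_p/L$.
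\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:fold}]
Let $L_*=10K_p/\epsilon$ and $L_j=0.9^j\cdot\frac1p\log N$. We have $B_p^N\subset\cl X(N,L_0)$. Apply Lemma~\ref{lem:fold} with $L=L_0,L_1,\dots$, as long as $L_j>L_*$. If $L_0\leq L_*$, take the identity.

Over these steps, $\sum_jK_p/L_j\leq10K_p/L_*=\epsilon$. The dimension therefore never exceeds $(1+\epsilon)N$, and the accumulated distortion parameter never exceeds $\epsilon$. Since $0$ is fixed, all norms stay below $e^\epsilon\leq2$. The hypotheses of the lemma thus hold at each step. At the end, all entries are at most $e^{L_*}N^{-1/p}$.
\end{proof}

\section{Deterministic Quantized Embeddings}
\label{sec:quantized}

We now take $p=2$. Once the ball has been folded, an explicit mapping can imitate a Gaussian matrix on all pairs of unit vectors at once. For two vectors $a,a'$ of the same dimension, a standard Gaussian vector $g$, and $s,t\in\R$, let
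\[
\Psi_{s,t}(a,a'):=\P\big[\scp ga\leq s,\ \scp g{a'}\leq t\big].
\]

\begin{proposition}
\label{prop:gauss}
Fix $0<\epsilon<1$. There is an explicit mapping $G:\Sph^{N-1}\to\R^M$, with $M\leq C\epsilon^{-8}N$, such that for all $u,v\in\Sph^{N-1}$ and $s,t\in\R$,
\[
\Big|\,\tfrac1M\,\#\{i:\ G_i(u)\leq s,\ G_i(v)\leq t\}\ -\ \Psi_{s,t}(u,v)\,\Big|\ \leq\ \epsilon .
\]
\end{proposition}

The proof cuts the folded vectors into blocks of constant size. Most blocks have almost the right inner products, and a fixed small matrix is applied to each. We need three standard lemmata. The first provides the small matrix.

\begin{lemma}
\label{lem:gadget}
For $b\geq1$ and $0<\epsilon<1$, there are $g_1,\dots,g_K\in\mathbb Q^b$, with $K\leq Cb/\epsilon^2$, such that for all $a,a'\in\R^b$ and $s,t\in\R$,
\[
\Big|\,\tfrac1K\,\#\{l:\ \scp{g_l}a\leq s,\ \scp{g_l}{a'}\leq t\}\ -\ \Psi_{s,t}(a,a')\,\Big|\ \leq\ \epsilon .
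\]
They can be found deterministically in a time that depends only on $b$ and $\epsilon$.
\end{lemma}

\begin{proof}
Round $g$ to a finite rational grid. If the grid is large and fine enough, the probability of each intersection of two half-spaces changes by at most $\epsilon/2$. These sets form a class of VC-dimension $O(b)$.

For a class of VC-dimension $d$ and any probability law, some sample of $O(d/\epsilon^2)$ points approximates all the probabilities within $\epsilon/2$ \cite{Tal}. Apply this to the rounded law. The subsets of the grid cut out by half-spaces can be listed by linear programming, so an exhaustive search finds such a sample.
\end{proof}

The second lemma says that approximate inner products are enough.

\begin{lemma}
\label{lem:cont}
Let $u,v$ be unit vectors, let $a,a'$ be two vectors of a possibly different dimension, and put
\[
\kappa:=\big|\|a\|_2^2-1\big|+\big|\|a'\|_2^2-1\big|+\big|\scp a{a'}-\scp uv\big| .
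\]
Then $|\Psi_{s,t}(a,a')-\Psi_{s,t}(u,v)|\leq C\sqrt\kappa$ for all $s,t$.
\end{lemma}

\begin{proof}
We may assume $\kappa\leq\frac12$. Normalizing $a$ and $a'$ amounts to multiplying $s$ and $t$ by factors $1+O(\kappa)$. This changes the probability by $O(\kappa)$, because $|s|e^{-s^2/2}$ is bounded. The correlation of the normalized vectors is $\scp uv+O(\kappa)$.

For unit vectors, the derivative of $\Psi_{s,t}$ in the correlation $r$ is the bivariate normal density at $(s,t)$ \cite{Plackett}. This density is at most $(2\pi\sqrt{1-r^2})^{-1}$. Integrating in $r$ gives the claim.
\end{proof}

The third lemma provides the blocks. For every perfect square $n$, the Margulis--Gabber--Galil graph is an explicit $8$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $5\sqrt2$ in absolute value \cite[Sec.~8]{HLW}. Let $\Omega$ be the set of its $n8^{D-1}$ walks $\omega=(\omega_1,\dots,\omega_D)$, counted with edge multiplicities. For $j\in[D]$ and a vertex $\nu$, the \emph{block} $\Omega_{j,\nu}=\{\omega:\omega_j=\nu\}$ has exactly $8^{D-1}$ elements.

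The expander Chernoff bound \cite[Thm.~1]{Healy} states that, for any functions $f_1,\dots,f_D$ from the vertices to $[-1,1]$ and a uniform $\omega\in\Omega$,
\begin{equation}
\label{eq:chernoff}
\textstyle\P\big[\,\big|\frac1D\sum_j\big(f_j(\omega_j)-\E f_j(\omega_j)\big)\big|>\gamma\,\big]\ \leq\ 2e^{-c\gamma^2D}.
\end{equation}

\begin{lemma}
\label{lem:blocks}
Let $\phi:\Omega\to[-H,H]$ satisfy $\E|\phi|\leq3$. Let $\phi_{j,\nu}$ be its average on $\Omega_{j,\nu}$. Then, for every $\gamma>0$,
\[
\frac1{Dn}\sum_{j,\nu}|\phi_{j,\nu}-\E\phi|\ \leq\ 3\gamma+4He^{-c\gamma^2D}.
\]
\end{lemma}

\begin{proof}
Take $f_j(\nu)=\sign(\phi_{j,\nu}-\E\phi)$, and let $Z$ be the centered average appearing in \eqref{eq:chernoff}. Each $\omega_j$ is uniform, so the left-hand side equals
\[
\textstyle\frac1D\sum_j\E\big[(\phi-\E\phi)f_j(\omega_j)\big]=\E[\phi Z].
\]
Since $|Z|\leq2$, this is at most $\gamma\,\E|\phi|+2H\,\P[|Z|>\gamma]$.
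\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:gauss}]
It suffices to reach an error $C\epsilon$ for $\epsilon\leq\frac12$, and then to rescale $\epsilon$. Put $\gamma=\epsilon^2$. Let $\cl F$ be the $\gamma$-embedding of Prop.~\ref{prop:fold}. Its entries are bounded by $A/\sqrt N$, with $A=e^{C/\gamma}$. Choose $D=\lceil C\gamma^{-3}\rceil$ so that $32A^2e^{-c\gamma^2D}\leq\gamma$, and set $b=8^{D-1}$. Note that $b$ depends only on $\epsilon$.

If $N<b$, Lemma~\ref{lem:gadget} in dimension $N$ already gives the result. Otherwise, let $n$ be the smallest perfect square with $nb\geq2N$, so that $|\Omega|=nb\leq8N$. Pad $\cl F(u)$ with zeros and view it as a vector indexed by $\Omega$. With $g_1,\dots,g_K$ given by Lemma~\ref{lem:gadget} in dimension $b$, define
\[
a^{j,\nu}(u):=\sqrt n\;\cl F(u)|_{\Omega_{j,\nu}}\in\R^b,\qquad G_{j,\nu,l}(u):=\scp{g_l}{a^{j,\nu}(u)}.
\]
The number of coordinates is $M=DnK\leq C\epsilon^{-8}N$.

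Fix unit vectors $u,v$ and let $\phi(\omega)=nb\,\cl F(u)_\omega\cl F(v)_\omega$. Then $|\phi|\leq8A^2$, and $\E|\phi|\leq e^{2\gamma}\leq3$ by Cauchy--Schwarz. Moreover,
\[
\phi_{j,\nu}=\scp{a^{j,\nu}(u)}{a^{j,\nu}(v)},\qquad\E\phi=\scp{\cl F(u)}{\cl F(v)}=\scp uv+O(\gamma).
\]
The last estimate follows by polarization, since $\cl F$ is a $\gamma$-embedding that fixes $0$.

Let $\kappa_{j,\nu}$ be the quantity of Lemma~\ref{lem:cont} for the pair $(a^{j,\nu}(u),a^{j,\nu}(v))$. Apply Lemma~\ref{lem:blocks} to the three pairs $(u,u)$, $(v,v)$ and $(u,v)$. It shows that the average of $\kappa_{j,\nu}$ over the blocks is at most $C\gamma$.

By Lemmata~\ref{lem:gadget} and~\ref{lem:cont}, the proportion of indices $l$ with $G_{j,\nu,l}(u)\leq s$ and $G_{j,\nu,l}(v)\leq t$ is within $\epsilon+C\sqrt{\kappa_{j,\nu}}$ of $\Psi_{s,t}(u,v)$. Averaging over the blocks, Jensen's inequality bounds the total error by $\epsilon+C\sqrt\gamma\leq C'\epsilon$.
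\end{proof}

Since the thresholds $s,t$ are arbitrary, Prop.~\ref{prop:gauss} can be combined with any scalar quantizer that has a bounded number of cells. The sign quantizer gives our binary embedding.

\begin{proof}[Proof of Prop.~\ref{prop:bin}]
Let $\psi=\sign\circ\,G$. Write $\pi(u,v)$ for the proportion of indices $i$ such that $G_i(u)\leq0$ and $G_i(v)\leq0$. Then
\[
d_H(\psi(u),\psi(v))=\pi(u,u)+\pi(v,v)-2\pi(u,v).
\]
The same combination of values of $\Psi_{0,0}$ is the probability that a random hyperplane separates $u$ from $v$, which is $d_S(u,v)$. The error is thus at most $4\epsilon$, and we rescale $\epsilon$.

For sparse unit vectors, first apply $u\mapsto F(u)/\|F(u)\|_2$, where $F$ is the $\epsilon^2$-embedding of Prop.~\ref{prop:rip}. As $F(0)=0$, inner products change by $O(\epsilon^2)$. Since $\arccos$ is H\"older continuous with exponent $\frac12$, the distance $d_S$ changes by $O(\epsilon)$. Apply the first part in dimension $e^{C/\epsilon^2}k\Lambda(N/k)$ and rescale $\epsilon$.
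\end{proof}

For the uniform quantizer, the additive distortion must be $\epsilon\delta$ however large the vectors are. This is where the purely multiplicative guarantee of Prop.~\ref{prop:rip} is needed. The random dither is replaced by equally spaced shifts.

\begin{proof}[Proof of Prop.~\ref{prop:qjl}]
Let $F:\Sigma_k\to\R^m$ be the $(\epsilon/4)$-embedding of Prop.~\ref{prop:rip}. Indyk \cite{Indyk} gives, for fixed $\epsilon$, an explicit matrix $T\in\R^{m'\times m}$ with $m'=m^{1+o(1)}$ such that
\[
e^{-\epsilon/4}\|z\|_2\ \leq\ \tfrac1{m'}\|Tz\|_1\ \leq\ e^{\epsilon/4}\|z\|_2,\qquad z\in\R^m .
\]
With $J=\lceil1/\epsilon\rceil$, define
\[
\psi_{i,j}(u):=\cl Q_\delta\big((TF(u))_i+j\delta/J\big),\qquad i\in[m'],\quad0\leq j<J .
\]
Hermite's identity reads $\sum_{j<J}\lfloor\lambda+j/J\rfloor=\lfloor J\lambda\rfloor$. Together with the monotonicity of $\cl Q_\delta$, it gives, for real $\lambda,\mu$,
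\[
\frac1J\sum_{j<J}\big|\cl Q_\delta(\lambda+j\delta/J)-\cl Q_\delta(\mu+j\delta/J)\big|=\frac\delta J\,\big|\lfloor J\lambda/\delta\rfloor-\lfloor J\mu/\delta\rfloor\big| .
\]
The right-hand side is within $\delta/J\leq\epsilon\delta$ of $|\lambda-\mu|$. Average over $i$, and use $1-\epsilon\leq e^{-\epsilon/2}$ and $e^{\epsilon/2}\leq1+\epsilon$. This yields \eqref{eq:qjl} with $M=Jm'$.
\end{proof}

\section{Towards a quantized JL Lemma in $\ell_p$}
\label{sec:lp}

The JL Lemma is specific to the Euclidean norm. In $\ell_1$, for instance, some sets of $S$ points need dimension $S^{\Omega(1)}$ for any constant multiplicative distortion \cite{BC}. Logarithmic dimension becomes possible if only a bounded range of distances matters. This is known for the Hamming metric \cite{KOR} and for $1\leq p\leq2$ \cite{BG}.

Prop.~\ref{prop:fold} gives a statement of this kind for every finite $p$. After folding, it is enough to sample coordinates. The result below is random, as it must be for a mapping that does not depend on the set.

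\begin{proposition}
\label{prop:lp}
Fix $1\leq p<\infty$ and $0<\epsilon<1$. Let $S\geq2$ and $M\geq e^{C_p/\epsilon}\log S$. There is a random mapping $\psi:B_p^N\to\R^M$, whose coordinates take values in a fixed set of size $e^{C_p/\epsilon}$, with the following property. For every set $\cl S\subset B_p^N$ of $S$ points, with probability at least $1-1/S$,
\[
\Big|\,M^{-1/p}\|\psi(u)-\psi(v)\|_p-\|u-v\|_p\,\Big|\ \leq\ \epsilon\qquad\text{for all }u,v\in\cl S .
\]
\end{proposition}

\begin{proof}
Put $\gamma=\epsilon/6$. Let $\cl F:B_p^N\to\R^{N'}$ be the $\gamma$-embedding of Prop.~\ref{prop:fold}, and let $\tilde u=(N')^{1/p}\cl F(u)$. Then $\|\tilde u\|_\infty\leq A$, with $A=e^{C_p/\gamma}$. Draw $I_1,\dots,I_M$ independently and uniformly in $[N']$, and set $\psi_j(u)=\cl Q_\gamma(\tilde u_{I_j})$.

For a fixed pair $u,v$, the variables $|\tilde u_{I_j}-\tilde v_{I_j}|^p$ lie in $[0,(2A)^p]$. Their mean is $\|\cl F(u)-\cl F(v)\|_p^p$. By Hoeffding's inequality, their average is within $\gamma^p$ of this mean, except with probability
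\[
2\exp\big(-2M(\gamma/2A)^{2p}\big)\ \leq\ 2S^{-3}.
\]
A union bound over the pairs leaves a failure probability of at most $1/S$.

After taking $p$-th roots, the sampling error is at most $\gamma$. Quantization changes each difference of coordinates by at most $\gamma$. The folding changes each distance by at most $2(e^\gamma-1)\leq4\gamma$. The total is at most $\epsilon$. Finally, each coordinate takes at most $2A/\gamma+2$ values.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that, at fixed distortion, the quantized JL Lemma for the sphere and for sparse vectors needs no randomness. The main step is an explicit non-linear restricted isometry whose dimension is nearly linear in the sparsity, in every $\ell_p$. It folds the unit ball into a cube of the smallest possible order, where expanders and a constant-size matrix can replace a Gaussian matrix.

Three questions remain open. The first concerns the factor $\Lambda(N/k)$, which comes mostly from Theorem~\ref{thm:crvw}. By \eqref{eq:dimlayer}, expanders with the parameters of a random graph, $m=O(k\log(eN/k))$, would reduce it to $O(\log^3(eN/k))$. We do not know whether the optimal $O(\log(eN/k))$ can be reached for all $p$. The second is whether the dependence on $1/\epsilon$ in Prop.~\ref{prop:rip} can be made polynomial for $p=2$. The third is whether an explicit binary embedding of the sphere can match the $O(\epsilon^{-2}N)$ bits of random hyperplanes. This would make its distortion decay as $O(\sqrt{N/M})$.

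\end{document}
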